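\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Tag}{\operatorname{tag}}

\title{Provable Protection of Priority Actions in Quantum-Augmented Microgrids at Nearly Optimal Key Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A microgrid secured by quantum key distribution must protect rare, urgent commands with a small supply of key. An adversary can try to detect these commands, forge them, or jam them until retransmissions empty the key pool. The quantum-augmented microgrid (QuAM) study of Jha et al.\ examined such threats by simulating fixed attack strategies. In this work, we give a protocol that provably withstands all three, against adaptive adversaries of unlimited power. Its traffic reveals nothing about the timing, content or recipient of a command. Its key use does not depend on the attack, and any single packet that survives jamming delivers the current command. Excess unserved energy is at most proportional to the number of fully jammed slots. For $q$ commands in $T$ slots, the protocol needs about $k+1$ words of key per command and $w+1$ words per packet whenever $\binom{k+w}{k}\ge T/q$. Both costs can therefore be logarithmic in $T/q$, whereas one-time-pad cover traffic has linear key cost. We also prove that every protocol with these guarantees, using $\kappa$ key words per command and $\omega$ words per packet, satisfies $(\kappa+\omega)^{\kappa+\omega}/(\kappa^\kappa\omega^\omega)\ge T/q$. This determines the trade-off to leading order, and to within two words for long commands. With quantum packets, the same bound holds with $2\omega$ in place of $\omega$.
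\end{abstract}

\section{INTRODUCTION}

Microgrids rely on a communication network to keep generation, storage and load in balance. Most of the traffic is periodic, but the commands that matter most are rare: shed a load, restore it, or disconnect from the utility. These \emph{priority actions} must be authentic and prompt. Their timing is also sensitive, since it tells an attacker when the system is under stress. Quantum key distribution (QKD) allows them to be protected without computational assumptions, but it supplies key slowly and can itself be disrupted.

\subsection{Vulnerabilities of Priority Actions in Microgrids}

Jha, Paudel, Parakh and Subramaniam \cite{quam} consider a campaign with three aims: to expose a high-priority notification, to drive up key use, and to cause harmful control actions. In their QuAM simulator, a quantum defense stack blocks $100\%$ of two attack classes and keeps energy not served (EENS) near its baseline. It spends about $700$ key bits per authenticated message. With all attacks combined, the reported block rate is $50\%$. The attack strategies are fixed, and adaptive adversaries are left as an open direction.

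The defenses against the three aims conflict. A command must be repeated to survive jamming. Repeating its ciphertext among ever-changing dummy packets exposes it. Encrypting each repetition afresh lets the jammer decide how much key is spent. Encrypting the current command in every slot spends that worst-case amount all the time. Holding every packet constant for a long period saves key, but delays new commands by that period.

\subsection{Toward Provable Quantum-Augmented Security}

QKD keys have been used to protect grid and reactor traffic \cite{alshowkan,gkouliaras}. When one-time pads are used, the key demand is proportional to the traffic. Anonymous notification protocols \cite{broadbent,khan,qan} also hide the sender from the recipient, which we do not need here, and they consume fresh key or entanglement in each run. Dummy packets that fail authentication go back to Rivest \cite{rivest}. Kiayias et al.\ \cite{kiayias} give key-efficient information-theoretic steganography, and Han et al.\ \cite{han} optimize cover traffic against a passive observer. To our knowledge, the key cost of hiding a command that must remain deliverable under arbitrary jamming has not been determined.

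In this work, we resolve the conflict and show that our solution is nearly optimal. Dummy ciphertexts are repeated on the same public schedule as real ones, and each command is encrypted only a few times. This gives the security and EENS guarantees of Theorem~\ref{thm:up} and Proposition~\ref{prop:eens}. Theorem~\ref{thm:low} is a converse for arbitrary encodings, including quantum ones.

Several ingredients are known. Our ciphertexts use Wegman--Carter authentication \cite{wc} with pads of limited independence, as in \cite{atici}. The schedule is the binomial decomposition that Bentley and Saxe \cite{bs} used for dynamic data structures. The converse uses Maurer's view of authentication as hypothesis testing \cite{maurer} and an asymmetric version of a covering bound of Chistikov et al.\ \cite{chistikov}. Charging information to time intervals is in the spirit of oblivious RAM lower bounds \cite{larsen}. The contributions are the protocol built from these parts and the proof that every protocol induces such a covering.

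Section~\ref{sec:method} gives the model and the protocol. Section~\ref{sec:results} treats (1) functionality, (2) attacks and defenses, and (3) overhead. Section~\ref{sec:concl} gives the limitations and open directions. All results are analytical, and logarithms are binary.

\section{Methodology}\label{sec:method}

We consider a session of $T$ time slots between the central controller and the actuator of one microgrid.

\subsection{Model Layers}

We keep the four layers of QuAM and make each one precise.

\begin{enumerate}
\item \textbf{Physical Layer:} The command in force in slot $t$ is $x_t\in\{0,1\}^\ell$, and $x_0$ is a public default. We call $t$ a \emph{command slot} if $x_t\ne x_{t-1}$. There are at most $q$ command slots, where $1\le q\le T$. Let $t(u)$ be the latest command slot up to $u$, or $0$ if there is none. Put $D=\lceil T/q\rceil$.

\item \textbf{Communication Layer:} In slot $t$ the controller sends a packet $B_t$ of $W$ bits, computed from the key, $x_1,\dots,x_t$ and private randomness. Slots are synchronized, with the actuator's clock lagging by the network delay. For each string received in slot $u$, the actuator returns a dated value $(s,y)$ with $s\le u$, which asserts that $x_s=y$. Rejection is written $(0,x_0)$. The actuator applies the value with the latest date it has returned so far.

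\item \textbf{Quantum Layer:} QKD supplies a finite classical key $K$ to the two parties, and a quantum random number generator (QRNG) supplies the private randomness. We treat both as ideal. An imperfect key adds its composable security parameter to our error bounds.

\item \textbf{Threat-Defense Layer:} The adversary controls the network and all other nodes, and has unlimited classical and quantum resources. Only the two endpoints are trusted.
\end{enumerate}

\subsection{Attack and Defense Models}

The adversary may read, drop, delay, replay, alter and inject packets, and may adapt to everything it observes. Our protocol is proved secure against all of this. For the converse, we ask only for three weak properties. A \emph{$(T,q,\varepsilon)$-channel} is a protocol that satisfies the following for all fixed command sequences and all slots $u$.

\begin{itemize}
\item \textbf{Hiding:} The joint distribution of $B_1,\dots,B_T$ does not depend on the commands.
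\item \textbf{Delivery:} If the first string to reach the actuator is $B_u$, in slot $u$, then with probability at least $1-\varepsilon$ it returns $(s,x_u)$ with $t(u)\le s\le u$.
\item \textbf{Authenticity:} If the first string to reach the actuator arrives in slot $u$ and is prepared by the adversary from $B_1,\dots,B_u$, then it returns some $(s,y)$ with $y\ne x_s$ with probability at most $\varepsilon$.
\end{itemize}

Acknowledgments do not help to meet these requirements, because the adversary can suppress them. In the converse we also allow packets of $W$ qubits, possibly entangled with one another. Hiding then refers to their joint state.

\subsection{Topologies Used}

The controller runs one session per microgrid, each with an independent end-to-end key. All sessions transmit in every slot, so hiding the commands of each session also hides their recipient. Relays only forward packets, and copies sent along several paths cost no extra key. The results therefore apply to the star, ring, mesh and two-cluster networks of \cite{quam}, given end-to-end keys. We call slot $u$ \emph{jammed} if no intact copy of $B_u$ reaches the actuator in that slot.

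\subsection{Protocol Design}

Choose a tag length $\tau$ so that the word length $L=\ell+\tau$ satisfies $2^L>T$. Identify words and slot numbers with elements of $\mathbb F_{2^L}$. The key consists of a uniform element $\mu$ and a uniform polynomial $R$ of degree at most $\rho$ over this field, which is $(\rho+2)L$ bits in total. Let $\Tag(x)$ be the first $\tau$ bits of the product $\mu x$, with $x$ padded by zeros.

In each slot $s$ the controller creates one \emph{cell} $C_s$. A \emph{real} cell is
\[
C_s=(x_s,\Tag(x_s))\oplus R(s),
\]
and a \emph{cover} cell is a fresh QRNG word. A word $C$ \emph{passes at label $s$ with value $y$} if $C\oplus R(s)=(y,\Tag(y))$.

Choose integers $k,w\ge0$ with $\binom{k+w}{k}\ge D$, and set $\rho=(k+1)q$. Divide the session into frames of $D$ slots, truncating the last if necessary. The first cell of a frame is its \emph{anchor}. It is always real and is included in every packet of the frame. Each other slot $s$ of the frame has two public intervals, $\In(s)$ ending at $s$ and $\Out(s)$ starting at $s$, given by Lemma~\ref{lem:sched} below. The rules are:

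\begin{enumerate}
\item The cell $C_s$ is real exactly when $\In(s)$ contains a command slot.
\item The packet $B_u$ lists the anchor and all $C_s$ with $u\in\Out(s)$, in order of $s$, padded with zeros to $w+1$ words.
\item The actuator tests each listed word at its scheduled label. It returns the largest passing label with its value, and rejects if no word passes.
\end{enumerate}

\section{Results}\label{sec:results}

We first show that the schedule exists. We then prove security and bound the physical effect of an attack. Finally, we show that the overhead cannot be reduced substantially.

\subsection{Protocol Functionality}

\begin{lemma}\label{lem:sched}
Let $I$ be an interval of at most $\binom{k+w}{k}-1$ slots. There are subintervals $\In(s)$ ending at $s$ and $\Out(s)$ starting at $s$, for $s\in I$, such that:
\begin{enumerate}
\item[(a)] for all $t\le u$ in $I$, some $s$ has $t\in\In(s)$ and $u\in\Out(s)$;
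\item[(b)] each slot lies in at most $k$ of the intervals $\In(s)$ and at most $w$ of the intervals $\Out(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k+w$. If $I$ is nonempty, then $k,w\ge1$. By Pascal's identity, some $s\in I$ has at most $\binom{k-1+w}{k-1}-1$ slots on its left and at most $\binom{k+w-1}{k}-1$ on its right. Put $\In(s)=[\min I,s]$ and $\Out(s)=[s,\max I]$. This covers all pairs with $t\le s\le u$. Treat the left part with parameters $(k-1,w)$ and the right part with $(k,w-1)$. The slot $s$ adds one input interval to each slot on its left and one output interval to each slot on its right, so (b) holds.
\end{proof}

For example, $k=w=2$ gives five packets with non-anchor cells $(C_1)$, $(C_1,C_2)$, $(C_3)$, $(C_3,C_4)$ and $(C_3,C_5)$. A command in the first of these slots makes only $C_1$ and $C_3$ real, yet it is present in all five packets.

By (b), packets fit in $w+1$ words. There are at most $q$ anchors, and each command makes at most $k$ other cells real. Hence at most $\rho$ cells are real.

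\subsection{Attacks and Defenses Evaluation}

We combine the adversary, the grid and the controller's decision logic into one \emph{environment}. It has no initial information about the key, chooses commands adaptively, and sees all cells and all test results. The \emph{ideal test} passes a word at label $s$ exactly when $C_s$ is real and the word equals $C_s$. It then gives the value placed in that cell.

\begin{lemma}\label{lem:cells}
Suppose that cells have distinct labels, at most $\rho$ are real, and at most $N$ tests are made, each at a label already created. Then the execution is within total variation distance $N2^{-\tau}$ of one that uses independent uniform cells and the ideal test.
\end{lemma}

\begin{proof}
Consider a hybrid execution with keyed cells and the ideal test. Fix a record of all commands, cells and tested words up to some point, and let $S$ be its set of real labels. Given the key, the probability of this record is a factor independent of the key, times the indicator that
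\[
R(s)=C_s\oplus(x_s,\Tag(x_s))\qquad\text{for all }s\in S.
\]
This also holds for a quantum environment, since its interface with the protocol is classical. Any $\rho+1$ values of $R$ are independent and uniform, so for each $\mu$ the displayed event has probability $2^{-L|S|}$. Two facts follow. The record has the same probability as with uniform cells. Also, given the record, $(\mu,R(s'))$ is uniform for every $s'\notin S$.

Now compare the two tests on a word $C$ at label $s$, conditioning on the record.
\begin{itemize}
\item If $s\notin S$, then $C\oplus R(s)$ is uniform and independent of $\mu$. The real test passes with probability $2^{-\tau}$.
\item If $s\in S$ and $C=C_s$, the tests agree.
\item If $s\in S$ and $C\oplus C_s=(\delta_1,\delta_2)\ne0$, the real test passes exactly when $\Tag(\delta_1)=\delta_2$, because the tag is additive. This is impossible for $\delta_1=0$ and has probability $2^{-\tau}$ otherwise.
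\end{itemize}
The real and hybrid executions coincide until the tests first disagree. A union bound in the hybrid completes the proof.
\end{proof}

\begin{theorem}\label{thm:up}
If $\binom{k+w}{k}\ge D$, the protocol is a $(T,q,(w+1)2^{-\tau})$-channel. Whatever the adversary does, it uses
\[
((k+1)q+2)L\ \text{ key bits}\qquad\text{and}\qquad W=(w+1)L\ \text{ bits per packet}.
\]
If the actuator examines at most $V$ strings, every adaptive execution is within distance $V(w+1)2^{-\tau}$ of an ideal execution in which:
\begin{enumerate}
\item[(i)] the cells are independent uniform words, drawn without reference to the commands;
\item[(ii)] every returned pair $(s,y)$ has $y=x_s$;
\item[(iii)] the actuator applies $x_u$ in slot $u$, unless $t(u)\ge1$ and all of the slots $t(u),\dots,u$ are jammed.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cells} with $N=V(w+1)$ gives the distance bound, (i) and (ii).

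We claim that $B_u$ contains a real cell with label in $[t(u),u]$. If $t(u)$ is no later than the anchor slot of the current frame, the anchor is such a cell. Otherwise Lemma~\ref{lem:sched}(a) gives an $s$ with $t(u)\in\In(s)$ and $u\in\Out(s)$, and $C_s$ is real by rule 1. So in the ideal execution an intact $B_u$ yields a date at least $t(u)$.

All dates in $[t(u),u]$ carry the value $x_u$. An intact packet in any slot of that interval therefore sets the actuator to $x_u$, and by (ii) nothing received up to slot $u$ can change this. If $t(u)=0$, then (ii) alone suffices. This proves (iii).

Taking $V=1$ gives delivery and authenticity. Taking $N=0$ in Lemma~\ref{lem:cells} gives hiding exactly.
\end{proof}

Thus the adversary can only withhold or delay authentic commands, and it cannot make the actuator move backward in time. Failed tests consume no key. Flooding only enlarges $V$, which a longer tag offsets at logarithmic cost.

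We next bound the physical damage, using a battery balance with curtailment. In slot $t$, a setting $y$ sheds energy $\sigma_t(y)$ and leaves a net surplus $z_t(y)$, which may be negative. The stored energy $v_t$ and the uncovered deficit $f_t$ obey
\[
v_t=\min\{v_{\max},(v_{t-1}+z_t)_+\},\qquad f_t=(-v_{t-1}-z_t)_+,
\]
and $\mathrm{EENS}=\sum_t(\sigma_t+f_t)$. Let $\Lambda$ bound $|\sigma_t(y)-\sigma_t(y')|+|z_t(y)-z_t(y')|$ for all $t,y,y'$.

\begin{proposition}\label{prop:eens}
Let $J$ be the number of jammed slots, and let $\mathrm{EENS}_0$ be the value obtained by applying the same commands immediately. Except with probability $V(w+1)2^{-\tau}$,
\[
\mathrm{EENS}\le \mathrm{EENS}_0+\Lambda J.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:up}(iii), the applied setting differs from $x_t$ in at most $J$ slots. Use primes for the attacked system, and put $p=v_{t-1}+z_t$ and $p'=v'_{t-1}+z'_t$. We claim that
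\[
(v_t-v'_t)_++f'_t-f_t\le(p-p')_+.
\]
If $p\ge p'$, the left side equals $\min\{p,v_{\max}\}-\min\{p',v_{\max}\}\le p-p'$. If $p<p'$, it is nonpositive. Moreover, $(p-p')_+\le(v_{t-1}-v'_{t-1})_++(z_t-z'_t)_+$. Summing from equal initial charges gives $\sum_t(f'_t-f_t)\le\sum_t(z_t-z'_t)_+$. Adding the difference in shed energy proves the bound.
\end{proof}

In particular, spoofing, replay and injection cause no excess EENS as long as one copy of each packet arrives. Telemetry and routine setpoints are covered by the case $q=T$, $k=w=0$, which is ordinary authenticated one-time-pad encryption.

\subsection{Overhead Analysis}

Write $g(m)=m\log m$, with $g(0)=0$, and define
\begin{equation}\label{eq:G}
G(m,n)=g(m+n)-g(m)-g(n)=\inf_{0<p<1}\Bigl(m\log\frac1p+n\log\frac1{1-p}\Bigr).
\end{equation}
The function $G$ is nondecreasing in each argument and homogeneous of degree one. For $0<\varepsilon\le1/4$, with $h$ the binary entropy, put
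\[
\lambda=(1-\varepsilon)\log\frac{2^\ell-1}{\varepsilon}-h(\varepsilon)>0.
\]
This is the word length for the converse. For small $\varepsilon$ it is about $\ell+\log(1/\varepsilon)$.

\begin{theorem}\label{thm:low}
Let $c=1$ for classical packets and $c=2$ for quantum packets. Every $(T,q,\varepsilon)$-channel with $0<\varepsilon\le1/4$ satisfies
\[
G(\kappa,\omega)\ge\log D,\qquad\text{where}\quad \kappa=\frac{H(K)}{q\lambda},\quad \omega=\frac{cW}{\lambda}.
\]
\end{theorem}

We need two tools. The first is the recovery theorem of Sutter, Berta and Tomamichel \cite{sbt}. For every finite-dimensional state on $XEB$ there is a channel $\mathcal N$ from $E$ to $EB$ with the following property. Apply any measurement to the original state and to the state obtained by applying $\mathcal N$ to its $XE$ marginal. Then the relative entropy of the first outcome distribution with respect to the second is at most $I(X;B|E)$. Classically, $\mathcal N$ samples $B$ from its conditional distribution given $E$.

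The second tool is a covering inequality. Its symmetric form is essentially the bound of \cite{chistikov}. We use different dual weights to obtain the whole trade-off.

\begin{lemma}\label{lem:cover}
Let $a(t,s)$ and $b(s,u)$ be nonnegative for $1\le t\le s\le u\le d$. Suppose that $\sum_sa(t,s)\le\kappa$ for all $t$, that $\sum_sb(s,u)\le\omega$ for all $u$, and that
\[
\sum_{s=t}^u\min\{a(t,s),b(s,u)\}\ge1\qquad\text{for all }t\le u.
\]
Then $G(\kappa,\omega)\ge\log(d+1)$.
\end{lemma}

\begin{proof}
Put $\phi_j=g(j+2)-2g(j+1)+g(j)$ for $j\ge0$. These weights are positive and decreasing, because $g''$ is. Telescoping gives
\[
\sum_{1\le t\le u\le d}\phi_{u-t}=g(d+1),\qquad \sum_{i=0}^{m-1}\sum_{j=0}^{n-1}\phi_{i+j}=G(m,n).
\]
For $\theta>0$, let $S_{s,\theta}=\{t\le s:a(t,s)>\theta\}$ and $U_{s,\theta}=\{u\ge s:b(s,u)>\theta\}$. Counting from zero, the $i$th largest element of $S_{s,\theta}$ is at most $s-i$, and the $j$th smallest element of $U_{s,\theta}$ is at least $s+j$. Their distance is at least $i+j$. Multiplying the hypothesis by $\phi_{u-t}$ and summing, we obtain
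\[
g(d+1)\le\sum_s\int_0^\infty\sum_{t\in S_{s,\theta}}\sum_{u\in U_{s,\theta}}\phi_{u-t}\,d\theta
\le\sum_s\int_0^\infty G(|S_{s,\theta}|,|U_{s,\theta}|)\,d\theta.
\]
We have $\sum_s\int|S_{s,\theta}|\,d\theta\le d\kappa$ and $\sum_s\int|U_{s,\theta}|\,d\theta\le d\omega$. Using the same $p$ from \eqref{eq:G} in every term and then minimizing bounds the right side by $d\,G(\kappa,\omega)$. Finally, $g(d+1)\ge d\log(d+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Take $q$ consecutive blocks of $d=\lfloor T/q\rfloor$ slots, and note that $d+1\ge D$. Let $M_1,\dots,M_q$ be uniform nonzero $\ell$-bit strings, independent of each other and of $K$. We choose one command slot $t_i$ in each block $i$, in order. The command there changes the value by adding $M_i$ bitwise.

Suppose $t_1,\dots,t_{i-1}$ have been chosen. For $t$ in block $i$, \emph{experiment $t$} uses these commands, the $i$th command at $t$, and no others. Put $X=(K,M_1,\dots,M_i)$. Below, $B_{<s}$ denotes all packets of the session before slot $s$.

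\emph{Step 1: every later packet carries new information.} We claim that in experiment $t$, for every $u\ge t$ in the block,
\begin{equation}\label{eq:info}
I(X;B_u\mid B_{<t})\ge\lambda.
\end{equation}
Consider the following test. Read $X$, and give the register $B_u$ in slot $u$ to an actuator that has received nothing else. Accept if it returns $(s,x_{t-1}\oplus M_i)$ with $s\ge t$. By delivery, the test accepts with probability $P\ge1-\varepsilon$.

Now generate that register by applying the recovery channel to $B_{<t}$. By causality, $M_i$ is independent of $(K,M_1,\dots,M_{i-1},B_{<t})$, and the state of these registers is unchanged if the $i$th command is omitted. The recovery channel is therefore a valid attack on the execution without that command. In that execution, any pair $(s,y)$ with $s\ge t$ and $y\ne x_{t-1}$ is false, so such a pair is returned with probability at most $\varepsilon$. Since $M_i$ is independent of the returned pair, the test accepts with probability $Q\le\varepsilon/(2^\ell-1)$. The relative entropy of the two test outcomes is at least $P\log(1/Q)-h(P)\ge\lambda$. This proves \eqref{eq:info}.

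\emph{Step 2: the information forms a covering.} In experiment $t$, define
\begin{align*}
a(t,s)&=I(X;B_s\mid B_{<s}),\\
b(s,u)&=I(B_u;B_s\mid B_{<s})\qquad(s<u),\\
b(u,u)&=H(B_u\mid B_{<u})+(c-1)W.
\end{align*}
All of these are nonnegative, since the conditional entropy of a packet is at least $-(c-1)W$. By hiding, $b$ does not depend on $t$. If the block starts at $s_0$, telescoping gives
\[
\sum_{s=s_0}^ub(s,u)=H(B_u\mid B_{<s_0})+(c-1)W\le cW.
\]
For $t\le s<u$, two applications of the chain rule give
\begin{align*}
I(X;B_u\mid B_{<s})-I(X;B_u\mid B_{\le s})
&=a(t,s)-I(X;B_s\mid B_{<s},B_u)\\
&=b(s,u)-I(B_u;B_s\mid B_{<s},X).
\end{align*}
Conditional mutual information is nonnegative, also for quantum states. So this difference is at most $\min\{a(t,s),b(s,u)\}$. In addition, $I(X;B_u\mid B_{<u})=a(t,u)\le b(u,u)$, by the same bound on conditional entropy. Summing and using \eqref{eq:info}, we get
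\begin{equation}\label{eq:cov}
\sum_{s=t}^u\min\{a(t,s),b(s,u)\}\ge\lambda.
\end{equation}
Choose $t_i$ to maximize $\sum_{s\ge t}a(t,s)$, with $s$ ranging over the block, and call the maximum $\lambda\kappa_i$. Lemma~\ref{lem:cover}, applied to $a/\lambda$ and $b/\lambda$, gives $G(\kappa_i,\omega)\ge\log D$.

\emph{Step 3: the key pays for every block.} Run all $q$ commands. Write $M=(M_1,\dots,M_q)$ and $B=(B_1,\dots,B_T)$. Later commands do not affect earlier packets, and enlarging $X$ cannot decrease $I(X;B_s\mid B_{<s})$. Hence
\[
\lambda\sum_i\kappa_i\le\sum_{s=1}^TI(K,M;B_s\mid B_{<s})=I(M;B)+I(K;B\mid M)\le H(K).
\]
The last inequality holds because $I(M;B)=0$ by hiding and $K$ is classical. Thus $\kappa\ge\min_i\kappa_i$, and the theorem follows from the monotonicity of $G$.
\end{proof}

The bound also tolerates slightly imperfect hiding. Suppose the packet states for any two command sequences are within trace distance $\delta$. By \cite{winter}, a change of $\delta$ in trace distance changes the conditional entropy of an $n$-qubit register by at most $\gamma(n)=2\delta n+(1+\delta)h(\delta/(1+\delta))$. Define $b$ from the execution with no commands. Each term in \eqref{eq:cov} then changes by at most $2\gamma(W)$, and $I(M;B)\le\gamma(q\ell)$. The theorem holds with $H(K)+\gamma(q\ell)$ in place of $H(K)$ and $\lambda-2d\gamma(W)$ in place of $\lambda$, provided the latter is positive.

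Since $G(\kappa,\omega)\le\kappa\log(e(1+\omega/\kappa))$ and $G$ is symmetric, holding either cost constant forces the other to grow polynomially in $D$. Since $G(\kappa,\omega)\le\kappa+\omega$, the two costs sum to at least $\log D$. We now show that the whole curve is nearly attained.

\begin{proposition}\label{prop:tight}
Let $\kappa,\omega>0$ satisfy $G(\kappa,\omega)\ge\log D$.
\begin{enumerate}
\item[(a)] Theorem~\ref{thm:up} applies with $k=\lceil\kappa\rceil+j$ and $w=\lceil\omega\rceil+j$, where $j=\bigl\lceil\frac12\log_3(8\min\{\lceil\kappa\rceil,\lceil\omega\rceil\})\bigr\rceil$.
\item[(b)] Fix $T,q,\varepsilon$ and $\eta>0$. For all large $\ell$, there is a classical $(T,q,\varepsilon)$-channel with at most $(\kappa+2+\eta)q\ell$ key bits and $(\omega+2+\eta)\ell$ bits per packet.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For positive integers $m,n$, the standard estimate \cite[Ch.~10]{ms} is
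\[
\binom{m+n}{m}\ge\frac{2^{G(m,n)}}{\sqrt{8mn/(m+n)}}\ge\frac{2^{G(m,n)}}{\sqrt{8\min\{m,n\}}}.
\]
Raising both $m$ and $n$ by one multiplies the binomial coefficient by $\frac{(m+n+1)(m+n+2)}{(m+1)(n+1)}\ge3$. Start from $(\lceil\kappa\rceil,\lceil\omega\rceil)$ and do this $j$ times.

(b) Any choice of splitting slots in the proof of Lemma~\ref{lem:sched} gives property (a) of that lemma. Such a choice is a binary tree with $D$ leaves, whose internal nodes are the non-anchor slots of a frame. A node whose left and right subtrees have $m$ and $n$ leaves has $|\In(s)|=m$ and $|\Out(s)|=n$. Let $\bar k$ and $\bar w$ be the mean numbers of left and right edges on a path from the root to a leaf. Averaged over a frame, a slot then lies in $\bar k$ input intervals and $\bar w$ output intervals.

Take $\alpha,\beta>0$ with $2^{-\alpha}+2^{-\beta}=1$. Charge $\alpha$ per left edge and $\beta$ per right edge, and put $\zeta=\max\{\alpha,\beta\}$. For every $\xi\ge0$, some tree has at least $2^{\xi-\zeta}$ leaves and all path costs at most $\xi$. Indeed, use a single leaf if $\xi<\zeta$, and otherwise join the trees for $\xi-\alpha$ and $\xi-\beta$. Take $\xi=\log D+\zeta$ and prune to $D$ leaves. By \eqref{eq:G},
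\[
\alpha\bar k+\beta\bar w\le\log D+\zeta\le\alpha(\kappa+1)+\beta(\omega+1).
\]
Every positive direction is a multiple of such a pair $(\alpha,\beta)$. By the separating hyperplane theorem, some mixture of trees has $\bar k\le\kappa+1$ and $\bar w\le\omega+1$. We may make its weights rational at a loss of $\eta/3$ in each bound.

Run $r\ge6/\eta$ streams in parallel, assigning trees in these proportions. For each tree, use all $D$ shifts of the frame boundaries equally often, and omit cells scheduled before slot $1$. Split $x_u$ into $r$ nearly equal pieces, and let stream $i$ carry $t(u)$ together with the $i$th piece. All streams share one key $(\mu,R)$ and use distinct labels. The actuator takes the latest passing cell of each stream. If all $r$ carry the same $t\le u$, it returns $t$ with the joined pieces, and otherwise it rejects.

Averaging over shifts makes the load equal in all slots. Including anchors, each packet has at most $r(\omega+2+\eta/3)$ cells, and at most $rq(\kappa+2+\eta/3)$ cells of the session are real. Lemma~\ref{lem:cells} and the proof of Theorem~\ref{thm:up} give the three channel properties, with a tag length independent of $\ell$. Words have $\ell/r+O(1)$ bits, so the stated costs hold for large $\ell$.
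\end{proof}

As $\ell\to\infty$ and then $\varepsilon\to0$, we have $\lambda/\ell\to1$. Part (b) therefore matches Theorem~\ref{thm:low} for classical packets to within two words in each cost.

For commands of any length, let $D\to\infty$ with $\varepsilon\le1/T$. Apply part (a) with $\kappa=\omega=\frac12\log D$, and take $\tau=\lceil\log((w+1)/\varepsilon)\rceil$. Then $L/\lambda\to1$, and together with Theorem~\ref{thm:low} this gives
\[
\min\bigl(\text{key bits per command}+\text{bits per packet}\bigr)
=(1+o(1))\Bigl(\ell+\log\frac1\varepsilon\Bigr)\log\frac Tq,
\]
where the minimum is over all classical $(T,q,\varepsilon)$-channels.

Table~\ref{tab} evaluates Theorem~\ref{thm:up} over the $60$-minute horizon used in \cite{quam}. We take $10$\,ms slots and at most $100$ commands, so $T=360{,}000$ and $D=3600$. We also take $\ell=32$ and $\tau=64$.

\begin{table}[ht]
\centering
\caption{Costs for one microgrid over one hour, calculated from Theorem~\ref{thm:up}. The first row is the case $q=T$, $k=w=0$.}\label{tab}
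\begin{tabular}{lrrr}
\toprule
Scheme & $\binom{k+w}{k}$ & Session key (bits) & Packet (bits)\\
\midrule
Fresh pad and tag in every slot & -- & 34,560,192 & 96\\
$k=6,\ w=9$ & 5005 & 67,392 & 960\\
$k=4,\ w=15$ & 3876 & 48,192 & 1,536\\
$k=3,\ w=26$ & 3654 & 38,592 & 2,592\\
$k=2,\ w=84$ & 3655 & 28,992 & 8,160\\
\bottomrule
\end{tabular}
\end{table}

The choice $k=4$, $w=15$ uses over $700$ times less key than encrypting every slot, and sends about $154$\,kbit/s. Its error is below $4\times10^{-13}$ per hour when one string is examined per slot. It spends $482$ key bits per allowed command, including all cover traffic and retransmissions. QuAM reports about $700$ bits for a single message, although this comparison is only indicative because \cite{quam} gives no message length.

At this packet size and $\varepsilon=2^{-60}$, we have $\lambda>91.99$ and $\omega<16.7$. Since $G(2.88,16.7)<11.80<\log3600$, every classical channel needs more than $26{,}400$ key bits. The protocol is thus within a factor $1.83$ of optimal in this example.

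In summary, cover traffic and unlimited retransmission can be had at a key cost logarithmic in the mean time between commands. A command leaves in the slot in which it is issued, and no handshake is needed.

\section{Conclusions}\label{sec:concl}

In this work, we replaced the simulated block rates of QuAM with a guarantee against every adaptive network adversary. The protocol hides priority actions perfectly, rejects forgeries except with an explicit small probability, and has a key cost that the network attack cannot raise. Only jammed slots add to the unserved energy. The converse shows that the trade-off between key and packet size is essentially unavoidable, and that quantum packets can at most double the effective packet size in the bound.

The guarantees have limits. They do not stop a compromised endpoint from reporting false data under its own valid key, and they do not hide the physical effects of a command. The budget $q$ is fixed in advance, and a lasting QKD outage can deprive later sessions of key. The converse concerns information-theoretic security and delivery by a single packet. It does not apply to computational ciphers or to protocols that need several passes to deliver a command.

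Three directions remain open. First, the remaining additive gaps could be closed, particularly for short commands. Second, we do not know whether entangled packets can realize any of the factor two that Theorem~\ref{thm:low} allows. Third, an implementation in a microgrid testbed would measure the processing latency and clock tolerance, which we have not evaluated.

\begin{thebibliography}{99}
\bibitem{quam} N. Jha, P. Paudel, A. Parakh and M. Subramaniam, ``A novel quantum augmented framework to improve microgrid cybersecurity,'' arXiv:2604.17481 (2026).
\bibitem{alshowkan} M. Alshowkan, P. Evans, M. Starke, D. Earl and N. Peters, ``Authentication of smart grid communications using quantum key distribution,'' arXiv:2110.03516 (2021).
\bibitem{gkouliaras} K. Gkouliaras et al., ``Demonstration of quantum-secure communications in a nuclear reactor,'' arXiv:2505.17502 (2025).
\bibitem{broadbent} A. Broadbent and A. Tapp, ``Information-theoretic security without an honest majority,'' ASIACRYPT (2007).
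\bibitem{khan} A. Khan, J. ur Rehman and H. Shin, ``Quantum anonymity for quantum networks,'' arXiv:2007.11176 (2020).
\bibitem{qan} N. Jha, A. Parakh and M. Subramaniam, ``An improved quantum anonymous notification protocol for quantum-augmented networks,'' arXiv:2511.12313 (2025).
\bibitem{rivest} R. L. Rivest, ``Chaffing and winnowing: Confidentiality without encryption,'' CryptoBytes 4(1) (1998).
\bibitem{kiayias} A. Kiayias, Y. Raekow, A. Russell and N. Shashidhar, ``A one-time stegosystem and applications to efficient covert communication,'' J. Cryptology 27 (2014).
\bibitem{han} B. Han, W. Chen, Y. Zhu, R. F. Schaefer, G. Caire and H. D. Schotten, ``Litter-masked block z-channel: Designing cover distributions against public-design observers,'' arXiv:2609.31767 (2026).
\bibitem{wc} M. N. Wegman and J. L. Carter, ``New hash functions and their use in authentication and set equality,'' J. Comput. Syst. Sci. 22 (1981).
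\bibitem{atici} M. Atici and D. R. Stinson, ``Universal hashing and multiple authentication,'' CRYPTO (1996).
\bibitem{bs} J. L. Bentley and J. B. Saxe, ``Decomposable searching problems I: Static-to-dynamic transformation,'' J. Algorithms 1 (1980).
\bibitem{maurer} U. M. Maurer, ``Authentication theory and hypothesis testing,'' IEEE Trans. Inf. Theory 46 (2000).
\bibitem{chistikov} D. Chistikov, S. Iv\'an, A. Lubiw and J. Shallit, ``Fractional coverings, greedy coverings, and rectifier networks,'' arXiv:1509.07588 (2015).
\bibitem{larsen} K. G. Larsen and J. B. Nielsen, ``Yes, there is an oblivious RAM lower bound!,'' CRYPTO (2018).
\bibitem{sbt} D. Sutter, M. Berta and M. Tomamichel, ``Multivariate trace inequalities,'' Commun. Math. Phys. 352 (2017), arXiv:1604.03023.
\bibitem{winter} A. Winter, ``Tight uniform continuity bounds for quantum entropies: Conditional entropy, relative entropy distance and energy constraints,'' Commun. Math. Phys. 347 (2016).
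\bibitem{ms} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland (1977).
\end{thebibliography}

\end{document}
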